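\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}
\begin{document}
\title{\bf On invariant potentials for Willmore surfaces in spheres: a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

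In this paper we give a short proof of a theorem of Dorfmeister and Wang: the conformal Gauss map of a compact Willmore surface in a sphere is generated by a meromorphic potential which is invariant under the fundamental group. The proof rests on the factorization of one loop along a small circle, obtained from the inverse function theorem in a chart built from nilpotent matrices. It works for every semisimple inner symmetric space with connected isotropy group. The same factorization also yields invariant holomorphic potentials on non-compact surfaces.

\medskip
\noindent{\bf Keywords:} Willmore surfaces; harmonic maps; loop groups; invariant potentials.

\section{Introduction}

The loop group method \cite{DPW} produces harmonic maps from a Riemann surface $M$ into a symmetric space out of holomorphic or meromorphic one-forms, the potentials. Through the conformal Gauss map it also produces Willmore surfaces. A priori a potential lives on the universal cover of $M$. To construct surfaces with topology one wants to know that nothing is lost by using only potentials which are defined on $M$ itself.

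For non-compact $M$ this was shown by Dorfmeister and Haak \cite{DH} in the case of CMC surfaces. A proof for general targets, based on Bungart's Oka principle \cite{Bu}, is given in \cite[Theorem 2.19]{DW2}. For compact $M$ one has to admit poles. This case was treated by Dorfmeister and Wang \cite[Theorem 5.1 and Section 6]{DW} for the target $SO^+(1,n+3)/SO^+(1,3)\times SO(n)$. They first split a cocycle in the general linear group, using a result of R\"ohrl on cocycles with parameters. They then make the splitting orthogonal by Gauss elimination and a square root, and finally make it twisted by a Bruhat type decomposition. In \cite[Section 2.5]{DW2} they note that no proof is known for general inner symmetric spaces.

Our proof never leaves the twisted loop group, so that no corrections are needed. We remove one point from $M$, take a holomorphic potential on the rest, and repair it at the puncture by factorizing a single loop. The usual way to factorize uses the exponential map, which turns poles into essential singularities. We use exponentials of nilpotent matrices instead. These are polynomials, and so poles remain poles.

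Section 2 fixes the notation and Section 3 states the theorem. Section 4 contains the factorization and reduces the compact case to the known non-compact one. In the appendix we derive the non-compact case from the same argument. Thus neither the theorems of R\"ohrl and Bungart nor any result of \cite{DW} is used. We need only textbook facts on Lie groups, Banach spaces, and scalar functions on Riemann surfaces.

Several ideas are borrowed. Factorizing by approximation, followed by a splitting near the identity, goes back to Birkhoff \cite{Bi} and Cartan \cite{Ca}, and was used for bundles on Riemann surfaces by R\"ohrl \cite{Ro}. Our density argument is modelled on the proof that polynomial loops are dense in the loop group of a semisimple group \cite[Proposition 3.5.3]{PS}. Algebraic relatives of the factorization, valid locally in the parameter, are the uniformization theorems of Drinfeld--Simpson \cite{DS} and Heinloth \cite{He}.

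\section{Basic notation}

Let $G^\C\subset SL(d,\C)$ be a connected complex semisimple Lie group and $G$ a connected real form. Let $\sigma=\mathrm{Ad}\,Q$, $Q\in G^\C$, be an involution which preserves $G$. We write $K$ and $K^\C$ for the identity components of its fixed groups in $G$ and $G^\C$, and $\mathfrak g=\fk\oplus\fp$ for the eigenspace decomposition. For Willmore surfaces in $S^{n+2}$ one takes
\begin{equation}\label{eq-W}
G=SO^+(1,n+3),\qquad Q=\mathrm{diag}(-I_4,I_n),\qquad K=SO^+(1,3)\times SO(n).
\end{equation}

\subsection{Loop groups}

Let $\cW$ be the Banach algebra of $d\times d$ matrix series $\sum_{j\ge0}a_j\lambda^j$ with $\sum\|a_j\|<\infty$. We abbreviate the identity component of $\Lambda^+G^\C_\sigma$ by
\[
H=\{h\in\cW:\ h(\lambda)\in G^\C \text{ and } h(-\lambda)=\sigma h(\lambda)\text{ for }|\lambda|\le1,\ \ h(0)\in K^\C\}.
\]
This is a Banach Lie group, closed in $\cW$, and the logarithm is a chart at $I$. Its Lie algebra $\fh$ consists of the series in $\cW$ with even coefficients in $\fk^\C$ and odd coefficients in $\fp^\C$. As usual, $\Lambda G_\sigma$ denotes the twisted loop group of $G$.

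A map from a Riemann surface into a Banach space is \emph{meromorphic} if it is holomorphic off a discrete set and has poles of finite order there. For loops this means that the position of the poles, and a bound for their order, do not depend on $\lambda$. A meromorphic map into $H$ is a meromorphic map into $\cW$ with values in $H$ off the poles. Such maps form a group, because their determinant is $1$.

\subsection{Harmonic maps and their potentials}

Let $M$ be a connected Riemann surface and $f:M\to G/K$ a smooth map. A \emph{frame} is a smooth local lift $F$ of $f$ to $G$. Decompose $\alpha=F^{-1}dF$ according to $\fk\oplus\fp$ and according to type, and put
\[
\alpha_\lambda=\lambda^{-1}\alpha_\fp'+\alpha_\fk+\lambda\alpha_\fp''.
\]
We write $\omega.h=h^{-1}\omega h+h^{-1}dh$ for the gauge action. Changing $F$ to $Fk$, with $k$ a map into $K$, changes $\alpha_\lambda$ to $\alpha_\lambda.k$. The map $f$ is harmonic if and only if $d\alpha_\lambda+\alpha_\lambda\wedge\alpha_\lambda=0$ for all $\lambda\in S^1$ \cite{DPW}.

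Assume that $f$ is harmonic. Fix $p\in M$ and a point $\tilde p$ above it in the universal cover $\tilde M$. After a translation by an element of $G$ we have $f(p)=K$. A flat connection on $\tilde M$ has a global parallel trivialization. Hence to every frame $F$ on $\tilde M$ there belongs an \emph{extended frame} $F_\lambda$ with values in $\Lambda G_\sigma$, such that
\[
dF_\lambda=F_\lambda\alpha_\lambda,\qquad (Fk)_\lambda=F_\lambda k\ \text{ on overlaps},\qquad F_\lambda(\tilde p)=F(\tilde p).
\]
If $M\ne S^2$, one frame covers all of $\tilde M$ and $F_\lambda$ is the usual extended frame. For frames pulled back from $M$ and $\gamma\in\pi_1(M)$ we have $\gamma^*F_\lambda=\chi(\gamma)F_\lambda$, where $\chi(\gamma)\in\Lambda G_\sigma$ is the monodromy matrix.

\begin{definition}
A holomorphic (meromorphic) \emph{potential} is a holomorphic (meromorphic) one-form $\eta$ on $\tilde M$ with values in $\lambda^{-1}\fp^\C\oplus\fh$. It \emph{generates} $f$ if the equation $dC=C\eta$, $C(\tilde p)=I$, has a holomorphic (meromorphic) solution on $\tilde M$ which, off the poles, is of the form $C=F_\lambda h$ with $h$ taking values in $H$.
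\end{definition}

The equation $C=F_\lambda h$ is the Iwasawa splitting by which the loop group method recovers $f$ from $\eta$.

\section{Harmonic maps from surfaces with arbitrary fundamental group}

For the symmetric space \eqref{eq-W} the following result is \cite[Theorems 5.1 and 6.1]{DW}.

\begin{theorem}\label{th-main}
Let $M$ be a connected Riemann surface and $f:M\to G/K$ a harmonic map.

(1) If $M$ is non-compact, then $f$ is generated by a holomorphic potential $\eta$, and $\lambda\eta$ can be taken holomorphic in $\lambda\in\C$.

(2) If $M$ is compact, then $f$ is generated by a meromorphic potential $\eta$.

In both cases $\eta$ can be chosen such that, moreover, $\gamma^*\eta=\eta$ and $\gamma^*C=\chi(\gamma)C$ for all $\gamma\in\pi_1(M)$.
\end{theorem}

\begin{proof}
See Section 4.
\end{proof}

The conformal Gauss map of a Willmore immersion is a harmonic map into the space \eqref{eq-W} \cite{Br,Ej}, and the potentials of the immersion are by definition those of this map. Hence we obtain

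\begin{corollary}
Every Willmore immersion $y:M\to S^{n+2}$ is generated by a $\pi_1(M)$-invariant potential. The potential is holomorphic for non-compact $M$ and meromorphic for compact $M$.
\end{corollary}

\section{Existence of invariant potentials}

\subsection{The basic setting}

For a frame $F$ on an open subset of $M$ let $\beta=\alpha_\fk''+\lambda\alpha_\fp''$ be the $(0,1)$-part of $\alpha_\lambda$. It takes values in $\fh$. Let $P\to M$ be the principal $H$-bundle whose local sections are the pairs $s=(F,h)$, where $F$ is a frame and $h$ is a map into $H$, with $(F,h)$ and $(Fk,k^{-1}h)$ identified. The expressions
\begin{equation}\label{eq-eta}
\eta=\alpha_\lambda.h\ \text{ on }M,\qquad C=F_\lambda h\ \text{ on }\tilde M
\end{equation}
depend only on $s$. We call $s$ \emph{holomorphic} if $\eta$ is of type $(1,0)$, that is, if
\begin{equation}\label{eq-dbar}
\bar\partial h+\beta h=0 .
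\end{equation}
If $s$ is holomorphic, then $sg=(F,hg)$ is holomorphic exactly when the map $g$ is. We call $s$ \emph{meromorphic} if locally $s=s_0m$, with $s_0$ a holomorphic section and $m$ a meromorphic map into $H$.

Suppose that $s$ is a global holomorphic or meromorphic section without a pole at $p$. Where $s$ is holomorphic, $\eta$ is flat and of type $(1,0)$, hence holomorphic, and so is $C$, because $dC=C\eta$. Near a pole we have $\eta=\eta_0.m$ and $C=C_0m$, where $\eta_0,C_0$ belong to $s_0$, so both are meromorphic. Multiplying $s$ by a constant in $H$ we achieve $C(\tilde p)=I$. The form $\eta$ has values in $\lambda^{-1}\fp^\C\oplus\fh$ and is defined on $M$, and \eqref{eq-eta} gives $\gamma^*C=\chi(\gamma)C$. \emph{Thus Theorem \ref{th-main} asks for a global section of $P$.}

On non-compact surfaces such sections are provided by the following known result, which we reprove in the appendix.

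\begin{theorem}\label{th-open}
Let $\beta$ be a smooth $\fh$-valued $(0,1)$-form on a connected non-compact Riemann surface. Then \eqref{eq-dbar} has a global smooth solution $h$ with values in $H$. If $\beta$ is a polynomial in $\lambda$, then $h$ can be taken holomorphic in $\lambda\in\C$.
\end{theorem}

A non-compact surface has the homotopy type of a graph, and $K$ is connected. So $f$ has a frame, and $P$ has a holomorphic section, over every connected non-compact open subset of $M$. This proves part (1) of Theorem \ref{th-main}.

\subsection{The claim}

For the rest of this section $M$ is compact. By Riemann--Roch there is a meromorphic function $z$ on $M$ with a simple zero at $p$. After multiplication by a large constant, $z$ maps a small neighbourhood $U$ of $p$ biholomorphically onto $\{|z|<3\}$. Let $\Delta\subset U$ be the disc $|z|<1$.

We call a map \emph{inner} if it is continuous on $\bar\Delta$ and holomorphic on $\Delta$. We call a map on $M\setminus\Delta$ \emph{outer} if it is continuous near $\partial\Delta$ and meromorphic on $M\setminus\bar\Delta$, with finitely many poles.

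\medskip
\noindent{\em Claim: Every smooth loop $g:\partial\Delta\to H$ can be written as
\[
g=g_\out\, g_\inn ,
\]
where $g_\out$ is an outer and $g_\inn$ an inner map into $H$.}

\medskip
The Claim implies part (2) of Theorem \ref{th-main}. Indeed, take holomorphic sections $s_1$ over $M\setminus\{p\}$ and $s_2$ over $U$. Write $s_2=s_1g$ on $U\setminus\{p\}$ and factorize $g$ on $\partial\Delta$. The sections
\[
s_1g_\out\ \text{ on } M\setminus\Delta,\qquad s_2g_\inn^{-1}\ \text{ on }\bar\Delta
\]
agree on $\partial\Delta$. By Morera's theorem they form a meromorphic section of $P$, and it has no pole at $p$.

\medskip
\noindent{\bf Outline of the proof of the Claim.} Let $L\cW$ be the Banach algebra of loops $\sum_{k\in\Z}a_kz^k$ on $\partial\Delta$ with $a_k\in\cW$ and $\sum\|a_k\|<\infty$. The $C^2$ loops embed continuously into it. Let $L\fh$ and $LH$ consist of the elements of $L\cW$ with values in $\fh$ and $H$. Then $LH$ is a Banach Lie group with Lie algebra $L\fh$, again with the logarithm as a chart at $I$.

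\smallskip
{\bf Step 1:} There are bounded linear operators $\xi\mapsto\xi_\out$, $\xi\mapsto\xi_\inn$ on $L\fh$ such that $\xi=\xi_\out+\xi_\inn$, where $\xi_\out$ extends to an outer and $\xi_\inn$ to an inner map into $\fh$.

\smallskip
{\bf Step 2:} There is a holomorphic map $\Phi$ from a neighbourhood of $0$ in $L\fh$ to $LH$, with $\Phi(\xi)=I+\xi+O(\|\xi\|^2)$, such that $\Phi(\xi)$ extends to an outer map into $H$ whenever $\xi$ extends to an outer map into $\fh$.

\smallskip
{\bf Step 3:} Steps 1 and 2 and the inverse function theorem give the Claim.

\subsection{Proof of Step 1}

Let $V$ be the complement in $M$ of the disc $|z|\le2$ of $U$. Choose an effective divisor $D$ supported outside $U$, of degree so large that $H^1(M,\cO_D)=0$ \cite[\S17]{Fo}. Here $\cO_D$ is the sheaf of meromorphic functions with poles bounded by $D$. Then the map of Fr\'echet spaces
\[
\cO_D(V)\oplus\cO(U)\to\cO(U\cap V),\qquad (u,v)\mapsto u+v,
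\]
is onto, hence open. As $k\to\infty$, the functions $z^{-k}$ tend to $0$ on $U\cap V=\{2<|z|<3\}$. Therefore
\[
z^{-k}=u_k+v_k\quad(k\ge1),\qquad u_k\to0\text{ in }\cO_D(V),\quad v_k\to0\text{ in }\cO(U).
\]
The formula $u_k=z^{-k}-v_k$ continues $u_k$ to $M\setminus\{p\}$. For $\xi=\sum\xi_kz^k\in L\fh$ put
\[
\xi_\out=\sum_{k\ge1}\xi_{-k}u_k,\qquad \xi_\inn=\sum_{k\ge0}\xi_kz^k+\sum_{k\ge1}\xi_{-k}v_k .
\]
By Cauchy's estimates, the Taylor coefficients of the $v_k$ are bounded in $\ell^1$, uniformly in $k$. So $\xi_\inn$ is inner, and both operators are bounded on $L\fh$. The $u_k$ are bounded in $\cO_D(V)$ and uniformly bounded on $1\le|z|\le5/2$. So $\xi_\out$ is outer. \qed

\subsection{Proof of Step 2}

The element $Q$ has finite order, so it lies in a maximal torus $T$ of $G^\C$, and $T\subset K^\C$. Let $\ft$ be the Lie algebra of $T$. For each root $\mu$ let $E_\mu,Z_\mu,E_{-\mu}$ be a standard $\mathfrak{sl}_2$-triple with $Z_\mu\in\ft$. Then $\sigma E_{\pm\mu}=(-1)^{\epsilon}E_{\pm\mu}$ with $\epsilon=\epsilon_\mu\in\{0,1\}$. Let $A$ be the Banach algebra of absolutely summable scalar power series in $\lambda^2$. Then
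\[
\fh=(A\otimes\ft)\oplus\bigoplus_\mu A\,\lambda^{\epsilon_\mu}E_\mu .
\]
Let $N_1,\dots,N_l\in\fh$ be the elements
\[
\lambda^{\epsilon}E_\mu\quad(\mu\text{ any root}),\qquad
\lambda^2\bigl(Z_\mu-\lambda^{-\epsilon}E_\mu+\lambda^{\epsilon}E_{-\mu}\bigr)\quad(\mu\text{ simple}).
\]
All of them are nilpotent matrices. For the second kind this holds because the bracket corresponds to the nilpotent element
$\left(\begin{smallmatrix}1&-\lambda^{-\epsilon}\\ \lambda^{\epsilon}&-1\end{smallmatrix}\right)$
of $\mathfrak{sl}_2$. The $Z_\mu$ with $\mu$ simple form a basis of $\ft$, and $A=\C\oplus\lambda^2A$. Hence
\[
\fh=\ft\oplus AN_1\oplus\dots\oplus AN_l .
\]
Choose holomorphic homomorphisms $\phi_1,\dots,\phi_r:\C^*\to T$ which identify $(\C^*)^r$ with $T$. Their matrix entries are Laurent polynomials. Every $\xi\in\fh$ has the form $\sum t_i\phi_i'(1)+\sum a_jN_j$, where $t_i\in\C$ and $a_j\in A$ are bounded linear functions of $\xi$. We set
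\begin{equation}\label{eq-Phi}
\Phi(\xi)=\phi_1(1+t_1)\cdots\phi_r(1+t_r)\,\exp(a_1N_1)\cdots\exp(a_lN_l)\ \in H,
\end{equation}
and apply this formula pointwise to small loops $\xi\in L\fh$.

Since $N_j^d=0$, the right side is a polynomial in the $a_j$ and the $(1+t_i)^{\pm1}$. So $\Phi$ is holomorphic near $0\in L\fh$, and $\Phi(\xi)=I+\xi+O(\|\xi\|^2)$. If $\xi$ is outer, then so are the $a_j$ and the $t_i$. For small $\xi$ the scalar function $1+t_i$, which does not involve $\lambda$, has no zero near $\partial\Delta$. It therefore has only finitely many zeros on the connected surface $M\setminus\bar\Delta$, and $(1+t_i)^{-1}$ is outer. Hence $\Phi(\xi)$ is outer. \qed

\subsection{Proof of Step 3}

Let $\cG\subset LH$ be the subgroup of loops which extend to outer maps into $H$.

(1) \emph{Loops near $I$ factorize.} Near $0\in L\fh$ we have
\[
\Phi(\xi_\out)\exp(\xi_\inn)=I+\xi+O(\|\xi\|^2).
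\]
By the inverse function theorem these products fill a neighbourhood $\cN$ of $I$ in $LH$. The first factor lies in $\cG$ and the second is inner.

(2) \emph{The closure $\bar\cG$ contains the identity component of $LH$.} Laurent polynomials in $z$ are dense in $L\fh$. They are outer, because $z$ is meromorphic on $M$. By the inverse function theorem $\Phi$ is a local homeomorphism at $0$. So the subgroup $\bar\cG$ contains a neighbourhood of $I$, and therefore the identity component.

(3) \emph{The given loop $g$ lies in $\bar\cG$.} The path $g(z,t\lambda)$, $0\le t\le1$, joins $g$ in $LH$ to the smooth loop $g(z,0)$ in $K^\C$. For a maximal torus of a connected reductive group, the map $\pi_1(T)\to\pi_1(K^\C)$ is onto (apply \cite[V.7.1]{BtD} to a maximal compact subgroup). So $g(z,0)$ is smoothly homotopic to $\phi(z)$ for some holomorphic homomorphism $\phi:\C^*\to T$. Since $\phi(z)\in\cG$, (2) gives $g\in\bar\cG$.

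(4) Choose $m\in\cG$ so close to $g$ that $m^{-1}g\in\cN$. By (1),
\[
g=\bigl(m\,\Phi(\xi_\out)\bigr)\exp(\xi_\inn)
\]
for some $\xi\in L\fh$. This proves the Claim, and with it Theorem \ref{th-main}. \qed

\begin{remark}
For compact $M$ the form $\lambda\eta$ is obtained on the disc $|\lambda|\le1$, as in \cite[Theorem 6.1]{DW}. Applying the proof to $\beta(R\lambda)$ and substituting back gives any prescribed disc $|\lambda|\le R$ instead.
\end{remark}

\section{Appendix: Proof of Theorem \ref{th-open}}

Now $M$ is non-compact. We use three classical facts \cite[\S\S23--26]{Fo}. First, $H^1(M,\cO)=0$. Second, for each $p\in M$ there is a holomorphic function $z$ on $M$ whose only zero is a simple zero at $p$. Third, $M$ is exhausted by \emph{Runge sets}, that is, by compact sets $X$ such that every function holomorphic near $X$ is a uniform limit on $X$ of functions holomorphic on $M$.

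We define $U$ and $\Delta$ by means of such a function $z$ as before. Outer maps are now required to have no poles.

\begin{lemma}\label{lem-fact}
If $g:\bar\Delta\to H$ is smooth, then $g=g_\out g_\inn$ on $\partial\Delta$, where $g_\inn$ is an inner map into $H$ and $g_\out$ is a finite product of exponentials of outer maps into $\fh$.
\end{lemma}

\begin{proof}
Step 1 holds with $D=0$. In Step 3 take $\Phi=\exp$, and let $\cG$ be the group generated by the exponentials of the outer elements of $L\fh$. Laurent polynomials in $z$ are outer, since $z$ has no other zero. So (1) and (2) hold unchanged. The path $g(tz)$, $0\le t\le1$, joins $g|_{\partial\Delta}$ to a constant in the connected group $H$. Hence $g|_{\partial\Delta}\in\bar\cG$ by (2), and (4) applies.
\end{proof}

\begin{lemma}\label{lem-local}
There is $\varepsilon>0$ with the following property. If $b:\C\to\fh$ is smooth, has compact support in $|z|<3$, and $\sup\|b\|<\varepsilon$, then $e_{\bar z}+be=0$ has a smooth solution $e:\C\to H$.
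\end{lemma}

\begin{proof}
Let $B$ be the Banach space of continuous maps $v:\C\to\fh$ which vanish for $|z|\ge3$. The Cauchy transform $\hat v=\frac1{\pi z}*v$ is continuous, and $\sup\|\hat v\|\le6\sup\|v\|$. The holomorphic map
\[
\Theta:B\to B,\qquad \Theta(v)=\sum_{j\ge0}\frac{(\mathrm{ad}\,\hat v)^j}{(j+1)!}\,v,
\]
has derivative $\mathrm{id}$ at $0$, so it has a local inverse. For small $b$ put $v=\Theta^{-1}(-b)$. The operator in front of $v$ is invertible at each point, so $v$ has the same support as $b$. As $\Theta$ commutes with translations, $v(\cdot+w)=\Theta^{-1}(-b(\cdot+w))$ for small $w$. The right side is smooth in $w$, so $v$ is smooth. Then $\hat v$ is smooth with $\hat v_{\bar z}=v$, and $e=\exp\hat v$ satisfies $e_{\bar z}e^{-1}=\Theta(v)=-b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-open}]
(1) \emph{One disc at a time.} Multiplying $z$ by a large constant makes $U$ arbitrarily small and gives $\beta=b\,d\bar z$ with $\sup_U\|b\|<\varepsilon$. Choose a locally finite sequence of such discs $U_k\supset\Delta_k$ for which the $\Delta_k$ cover $M$. Let $(\rho_k)$ be a partition of unity subordinate to $(\Delta_k)$, and put $\beta_k=(\rho_1+\dots+\rho_k)\beta$.

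We construct solutions $h_k:M\to H$ of $\bar\partial h_k+\beta_kh_k=0$, starting with $h_0=I$. After a cut-off, Lemma \ref{lem-local} gives a solution $e_k$ for $\beta_k$ near $\bar\Delta_k$. Apply Lemma \ref{lem-fact} to $g=h_{k-1}^{-1}e_k$ and set
\[
h_k=h_{k-1}g_\out\ \text{ on }M\setminus\Delta_k,\qquad h_k=e_kg_\inn^{-1}\ \text{ on }\bar\Delta_k .
\]
The two formulas agree on $\partial\Delta_k$. Since $\beta_k=\beta_{k-1}$ off a compact subset of $\Delta_k$, both solve the equation for $\beta_k$. By Morera's theorem $e_k^{-1}h_k$ is holomorphic across $\partial\Delta_k$, so $h_k$ is smooth.

(2) \emph{Convergence.} Let $X$ be a Runge set and $\xi$ a holomorphic map into $\fh$ near $X$. Truncating its $\lambda$-series and approximating the finitely many remaining coefficients, we approximate $\xi$ on $X$ by maps which are holomorphic on $M$ and polynomial in $\lambda$. Therefore:

\smallskip
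$(*)$ \emph{A finite product of exponentials of such maps $\xi$ is a uniform limit on $X$ of holomorphic maps $M\to H$ which are entire in $\lambda$.}

\smallskip
By local finiteness there are Runge sets $X_1\subset X_2\subset\cdots$, the first few possibly empty, whose interiors cover $M$ and for which $X_k\cap\bar\Delta_k=\emptyset$. Near $X_k$ we have $h_{k-1}^{-1}h_k=g_\out$. Before passing to the next disc we multiply $h_k$ on the right by the inverse of an approximation of $g_\out$ from $(*)$. In this way we achieve
\[
\|h_{k-1}^{-1}h_k-I\|<2^{-k}\quad\text{on }X_k .
\]
Then $h_k$ converges locally uniformly to a map $h:M\to H$. On the interior of $X_k$ the map $h_{k-1}^{-1}h$ is holomorphic and $\beta_{k-1}=\beta$. So $h$ is smooth and solves \eqref{eq-dbar}.

(3) \emph{Entire dependence on $\lambda$.} Let $\beta$ be a polynomial in $\lambda$. For $R=1,2,\dots$, apply (1) and (2) to $\beta(R\lambda)$ and substitute back. This gives solutions $h^{(R)}$ for $|\lambda|\le R$, and we measure them in the norm $\sum\|a_j\|R^j$. We adjust them successively. The map $g=(h^{(R)})^{-1}h^{(R+1)}$ is holomorphic on $M$. Replacing $h^{(R+1)}$ by $h^{(R+1)}g|_{\lambda=0}^{-1}$, we may assume $g|_{\lambda=0}=I$. Then
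\[
g(\lambda)=\prod_{j=1}^{q}g\bigl(\tfrac{j-1}{q}\lambda\bigr)^{-1}g\bigl(\tfrac jq\lambda\bigr).
\]
For large $q$ every factor is close to $I$ near $X_R$, and so is an exponential there. By $(*)$, rescaled in $\lambda$, we can correct $h^{(R+1)}$ so that $\|g-I\|<2^{-R}$ on $X_R$. As in (2), the $h^{(R)}$ now converge to a solution, locally uniformly on $M\times\C$.
\end{proof}

\end{document}
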